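\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}
\newcommand{\dd}{{\rm d}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}

\title{\bf On the Minkowski, Euclidean and Schwinger prescriptions\\ in nonlocal field theories at all loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loop integrals with transcendental vertices require a contour prescription. For generic nonlocal vertices the Euclidean and Schwinger prescriptions have been compared only at one loop, while the Minkowski prescription is commonly believed to fail. We compare the three at all loops in massive theories. First, we prove that the Euclidean and Schwinger prescriptions agree on every diagram with entire vertices, assuming only a Euclidean convergence condition. Second, for four-dimensional scalar theories with the Feynman shift applied to the whole propagator, we prove that the Minkowski prescription agrees with them on all diagrams if and only if the form factor decays in every half-plane strictly below the real axis. Exponentials of entire functions of finite order never satisfy this criterion, but we give an explicit ghost-free form factor that does. Finally, every ultraviolet-finite model in the class considered, including the string-inspired one, is shown to be a limit of ghost-free nonlocal theories defined directly with real loop energies.
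\end{abstract}

\tableofcontents

\section{Introduction}

A Lorentzian loop integral has no value until one specifies how the energy contours pass the poles of the propagators. For polynomial vertices the customary choices are interchangeable. One may integrate over real energies with the Feynman shift, continue a Euclidean integral in the external energies, or integrate over complex proper times. The arguments that connect these choices use the decay of the integrand at large complex energy.

Such decay cannot be taken for granted in string field theory~\cite{PiusSen}, or in nonlocal models~\cite{Efimov,Krasnikov,Kuzmin,Tomboulis} such as\footnote{The signature is $(-,+,+,+)$. All masses are positive, and the smallest one is the unit of energy. The letter $C$ denotes constants whose value can change from line to line.}
\begin{equation}
\mathcal{L}=\frac12\phi(\Box-m^2)\phi-V(\tilde\phi)\,,\qquad \tilde\phi=e^{-\frac12\gamma(m^2-\Box)}\phi\,,
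\label{lag}
\end{equation}
with $V$ a polynomial and $\gamma$ an entire function. Here each internal line carries the factor
\begin{equation}
D(z)=\frac{F(z)}{z}\,,\qquad F=e^{-\gamma}\,,\qquad z=k^2+m^2\,.
\label{prop}
\end{equation}
The form factor $F$ adds no poles and makes Euclidean integrals converge, but by Liouville's theorem it is unbounded in the complex plane.

The accepted way to handle these theories, due to Efimov~\cite{Efimov} and to Pius and Sen~\cite{PiusSen}, is to start from Euclidean momenta and continue the external energies. The resulting amplitudes obey the cutting rules~\cite{PiusSen,BM1,ChinTomboulis}. A second prescription, from string theory~\cite{Berera,Witten}, turns the Schwinger parameters into the imaginary direction. Sen~\cite{Sen} showed that the two agree at all orders for string vertices, using the fact that the loop integrals are then Gaussian. Chin and Tomboulis~\cite{ChinTomboulis} obtained a parametric representation for quadratic $\gamma$, again by a reduction to Gaussians. Buoninfante~\cite{Buoninfante} established the equivalence for the one-loop bubble with a generic form factor, and posed the case of higher orders as an open problem. A related one-loop proper-time construction has appeared recently~\cite{Bakr}.

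For real loop energies the results have been negative. Briscese and Modesto~\cite{BM2} found that the Minkowski bubble violates the cutting rules for a class of even form factors. Koshelev and Tokareva~\cite{KT} argued that a Wick rotation would impose infinitely many conditions on $F$, and regarded a solution as nearly impossible. Ref.~\cite{Buoninfante} concluded from Liouville's theorem that nonlocal amplitudes have to be defined in Euclidean space first. The older constructions~\cite{Efimov,AE} do start in Minkowski space, but with an auxiliary regulator that is not entire.

In this paper we solve the problem posed in~\cite{Buoninfante}, and we determine exactly when the Minkowski prescription works in the theory~\eqref{lag}. The material is arranged in the following way.
\begin{description}
\item[Sec.~\ref{sec-generic}:] We prove that the Euclidean and Schwinger prescriptions coincide for any diagram with entire vertices. The vertices need not be Gaussian or factorized.
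\item[Sec.~\ref{sec-ff}:] We give a necessary and sufficient condition on $F$ for the Minkowski prescription to reproduce the other two at all loops. We show that the usual form factors violate it, construct a ghost-free one that satisfies it, and use the latter to approximate any other.
\item[Sec.~\ref{sec-disc}:] We discuss the meaning and the limits of these results.
\item[App.~\ref{app}:] We show that the physical limit exists and does not depend on how it is approached.
\end{description}

\section{Generic entire vertices}\label{sec-generic}

Consider a connected diagram with $I$ internal lines and $L$ loops. Let $p$ denote its independent external momenta. As loop momenta $\ell=(\ell_1,\dots,\ell_L)$ we take the momenta of the lines outside a fixed spanning tree. Line $e$ has mass $m_e\geq1$ and momentum $k_e(\ell,p)$. Up to couplings and symmetry factors the amplitude is
\begin{equation}
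\M=\int\prod_{r=1}^L\frac{-i\,\dd^4\ell_r}{(2\pi)^4}\;\frac{\N_\epsilon(\ell,p)}{\prod_e(k_e^2+m_e^2-i\epsilon)}\,.
\label{amp}
\end{equation}
The numerator $\N_\epsilon$ collects all the vertices. It is entire in $(\ell,p)$. It may depend on $\epsilon\in[0,1]$, and is jointly continuous in $(\ell,p,\epsilon)$.

In this Section we use Euclidean components, $\ell^0=i\ell^4$. The measure in~\eqref{amp} then becomes the positive measure $\prod_r\dd^4\ell_r/(2\pi)^4$, which we call $\dd\ell$. For real Euclidean loop momenta $q$ we set $q_e=k_e(q,0)$ and
\begin{equation}
g_R(q)=\sup\big\{|\N_\epsilon(q+v,p)|\,:\ v,p\ \text{complex},\ |v|,|p|\leq R,\ 0\leq\epsilon\leq1\big\}\,.
\end{equation}
Our only assumption is
\begin{equation}
\int\dd q\;\frac{g_R(q)}{\prod_e(1+q_e^2)}<\infty\qquad\text{for every }R\,.
\label{H}
\end{equation}
It says that the Euclidean integral converges absolutely, and that bounded complex shifts in the vertices do not spoil this. Nothing is assumed about the growth of $\N_\epsilon$ in other directions.

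For real Minkowski momenta $p=(p^0,\vec p\,)$ we write $p_u=(up^0,\vec p\,)$. Here $u$ lies in the closure $\overline\Q$ of the open first quadrant $\Q$. Imaginary $u$ gives Euclidean momenta and $u=1$ gives physical ones.

\paragraph{Completing the square.} Both prescriptions will be controlled by one estimate. Let $t_e\in\overline\Q\setminus\{0\}$, and define the $L\times L$ symmetric matrix $A(t)$ by $\sum_et_eq_e^2=\sum_{r,s}A_{rs}\,q_r\cdot q_s$. If $U(t)=\det A(t)\neq0$, then $\sum_et_ek_e^2$ has a unique stationary point $\ell_*(t,p)$, and
\begin{equation}
\sum_et_e\,k_e(\ell_*+q,p)^2=\sum_et_eq_e^2+Z_t(p)\,,\qquad Z_t(p)=\sum_et_e(k_e^*)^2\,,
\label{square}
\end{equation}
where $k_e^*=k_e(\ell_*,p)$. Kirchhoff's formulas for a network with impedances $t_e$ (see e.g.~\cite{Nakanishi}) state that
\begin{equation}
U(t)=\sum_T\prod_{f\notin T}t_f\,,\qquad k_e^*=\frac1{U(t)}\sum_T\Big(\prod_{f\notin T}t_f\Big)k_e^T(p)\,.
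\label{kirch}
\end{equation}
The sums run over spanning trees, and $k_e^T(p)$ is the momentum of line $e$ when the external momenta flow through $T$ alone.

Write $e^{-i\pi/4}A(t)=B+iB'$ with $B,B'$ real and symmetric. Since $\re(e^{-i\pi/4}t_e)\geq|t_e|/\sqrt2$, we have $B\geq A(|t|)/\sqrt2>0$. The eigenvalues of $B^{-1/2}B'B^{-1/2}$ are real, so $|\det(B+iB')|\geq\det B$. Hence $|U(t)|\geq2^{-L/2}U(|t|)>0$, and~\eqref{kirch} gives
\begin{equation}
|k_e^*|\leq2^{L/2}\max_T|k_e^T(p)|\leq C|p|\,.
\label{current}
\end{equation}
In particular $|\ell_*|\leq C|p|$, \textit{uniformly in} $t$. Bounds of this type for complex weights are known in numerical linear algebra~\cite{BV}.

The four components of the momenta decouple, so that
\begin{equation}
Z_t(p_u)=-u^2\zeta_t(p^0)+\sum_{i=1}^3\zeta_t(p^i)\,,
\label{Zu}
\end{equation}
where $\zeta_t(x)=\sum_et_ek_e^*(x)^2$ refers to one-component momenta $x$. For real $x$ the flow $\overline{k_e^*}-k_e^*$ has no sources, so it is a variation of the loop momenta. Stationarity gives $\sum_et_ek_e^*(\overline{k_e^*}-k_e^*)=0$, that is
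\begin{equation}
\zeta_t(x)=\sum_et_e\,|k_e^*(x)|^2\qquad(x\ \text{real})\,.
\label{passive}
\end{equation}

\subsection{Euclidean prescription}\label{sec-EP}

The Euclidean prescription (EP) has the following steps.
\begin{enumerate}
\item For imaginary $u$, integrate~\eqref{amp} over real Euclidean loop momenta.
\item Continue the result analytically through $\Q$ to $u=1$, and let $\epsilon\to0$.
\end{enumerate}
The deformations of the energy contours in~\cite{PiusSen,Buoninfante} are, by Cauchy's theorem, a way to carry out the second step~\cite{Sen}. The outcome is unique: a function that is continuous on $\overline\Q$, holomorphic in $\Q$ and zero on the imaginary axis vanishes identically, by Schwarz reflection.

We can write the continuation explicitly. For imaginary $u$ introduce Feynman parameters $\alpha_e>0$ with $\sum_e\alpha_e=1$, and make the real shift $\ell=\ell_*(\alpha,p_u)+q$. This gives
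\begin{equation}
\M_{\rm E}(p,u,\epsilon)=(I-1)!\int\dd\alpha\int\dd q\;\frac{\N_\epsilon\big(q+\ell_*(\alpha,p_u),p_u\big)}{W^I}\,,
\label{ME}
\end{equation}
where
\begin{equation}
W=\Delta-i\epsilon+Z_\alpha(p_u)\,,\qquad\Delta=\sum_e\alpha_e(q_e^2+m_e^2)\geq1\,.
\end{equation}
Now let $p$ and $u\in\overline\Q$ range over bounded sets. By~\eqref{current} the numerator is bounded by $g_R(q)$ for some $R$, and $Z_\alpha$ is bounded. Moreover,
\begin{equation}
(I-1)!\int\dd\alpha\,\Delta^{-I}=\prod_e(q_e^2+m_e^2)^{-1}\,.
\label{feyn}
\end{equation}
Thus~\eqref{H} provides an integrable majorant whenever $|W|/\Delta$ is bounded below. This is so, locally uniformly, in three cases.
\begin{itemize}
\item[(i)] $\epsilon>0$ and $u\in\overline\Q$. Indeed $\zeta_\alpha\geq0$, so~\eqref{Zu} gives $\im W\leq-\epsilon$.
\item[(ii)] $\epsilon=0$, $u\in\overline\Q$ and $\im u>0$. Then $W=a-u^2b$ with $a\geq\Delta$ and $b\geq0$, and $-u^2$ is not a negative number.
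\item[(iii)] $\epsilon\geq0$ and $u=1$, on a set of momenta where $\sum_e\alpha_em_e^2+Z_\alpha(p)$ has a positive lower bound.
\end{itemize}
By case (i), for $\epsilon>0$ the function~\eqref{ME} is continuous on $\overline\Q$ and holomorphic in $\Q$. It is therefore the EP amplitude.

\subsection{Schwinger prescription}

The Schwinger prescription (SP) has the following steps.
\begin{enumerate}
\item Fix $t_0>0$, and replace each propagator by an integral over $t_e$ along $\Gamma=(0,t_0]\cup[t_0,t_0+i\infty)$.
\item At fixed $t$, integrate over real Euclidean loop momenta. The external momenta can be physical.
\item Integrate over $t$, and let $\epsilon\to0$.
\end{enumerate}
In formulas,
\begin{equation}
\M_{\rm S}(p,u,\epsilon)=\int_{\Gamma^I}\dd t\,K(t)\,,\qquad K(t)=\int\dd\ell\;\N_\epsilon(\ell,p_u)\,e^{-\sum_et_e(k_e^2+m_e^2-i\epsilon)}\,.
\label{MS}
\end{equation}
Since $\re t_e>0$, the integral $K(t)$ is damped by a Gaussian and is entire in $u$. The difficulty is the $t$ integral. For physical momenta the modulus of the integrand of $K$ grows exponentially with $\im t_e$, and for generic vertices $K$ cannot be computed.

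We therefore move the loop contour to the complex stationary point. If $\ell$ is replaced by $q+v$ with $q$ real, the integral is entire in $v$ and constant for real $v$. Hence it is constant. The choice $v=\ell_*(t,p_u)$ gives
\begin{equation}
K(t)=e^{-Z_t(p_u)-\sum_et_e(m_e^2-i\epsilon)}\int\dd q\;\N_\epsilon(q+\ell_*,p_u)\,e^{-\sum_et_eq_e^2}\,.
\end{equation}
By~\eqref{current} the numerator is bounded by $g_R(q)$ with $R$ independent of $t$. On $\Gamma^I$, Eqs.~\eqref{current} and~\eqref{passive} give $0\leq\re\zeta_t\leq Ct_0|p|^2$ and $\im\zeta_t\geq0$. Consequently
\begin{equation}
\re Z_t(p_u)\geq-\re(u^2)\,\re\zeta_t(p^0)+\im(u^2)\,\im\zeta_t(p^0)\geq-Ct_0|u|^2|p|^2\,.
\end{equation}
For bounded $p$ and $u\in\overline\Q$ we obtain
\begin{equation}
|K(t)|\leq C\int\dd q\;g_R(q)\prod_ee^{-q_e^2\re t_e-\epsilon\,\im t_e}\,.
\label{Kbound}
\end{equation}
Finally, for $x\geq0$ and fixed $t_0,\epsilon>0$,
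\begin{equation}
\int_\Gamma|\dd t|\,e^{-x\re t-\epsilon\,\im t}=\frac{1-e^{-xt_0}}x+\frac{e^{-xt_0}}\epsilon\leq\frac C{1+x}\,.
\label{Gammabound}
\end{equation}
By~\eqref{H}, the right-hand side of~\eqref{Kbound} is therefore integrable over $\Gamma^I$.

\subsection{Equivalence between the prescriptions}

The bound~\eqref{Kbound} shows that, for $\epsilon>0$, $\M_{\rm S}$ is continuous on $\overline\Q$ and holomorphic in $\Q$. For imaginary $u$ all the $k_e$ in~\eqref{MS} are real Euclidean vectors. The double integral over $t$ and $\ell$ then converges absolutely by~\eqref{Gammabound}, and we may integrate over $t$ first. Since $\int_\Gamma\dd t\,e^{-tz}=1/z$ for $\im z<0$, we recover the Euclidean integral. Uniqueness of the continuation proves the first part of the following statement. The second part is proved in App.~\ref{app}.

\paragraph{Result 1.} \textit{Consider any diagram satisfying~\eqref{H}. For all $t_0>0$, $0<\epsilon\leq1$, $u\in\overline\Q$ and real $p$, the $t$ integral in~\eqref{MS} converges absolutely and}
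\begin{equation}
\M_{\rm S}(p,u,\epsilon)=\M_{\rm E}(p,u,\epsilon)\,.
\end{equation}
\textit{As $(u,\epsilon)\to(1,0)$, both sides converge to a distribution in $p$ that depends only on $\N_0$, and not on the way in which the limit is taken.}

\paragraph{Remark 1.} The proof does not depend on the spacetime dimension. Spin and derivative couplings can be included in $\N_\epsilon$, and exceptional momenta are allowed.

\section{Nonlocal form factors}\label{sec-ff}

We now specialize to the four-dimensional theory~\eqref{lag}, with $m=1$. The form factor $F$ is entire and real on the real axis, and $F(0)=1$. We fix a number $n>1$ and say that $F$ \textit{decays} on a set if $|F(z)|\leq C(1+|z|)^{-n}$ there. Throughout we assume:
\begin{itemize}
\item[(E)] $F$ decays on each parabolic region $\Pi_R=\{x+iy:\ x\geq-R,\ y^2\leq R(1+|x|)\}$.
\end{itemize}
This is a quantitative form of the requirement in~\cite{Buoninfante} that $F$ vanish at the ends of the Euclidean contour. If $k$ stays within a bounded distance of the real Euclidean momenta, then $k^2+1-i\epsilon$ stays in some $\Pi_R$. For $\N_\epsilon=\prod_eF(k_e^2+1-i\epsilon)$ this gives $g_R\leq C\prod_e(1+q_e^2)^{-n}$. Since $n>1$, Eq.~\eqref{H} holds for every diagram. We abbreviate $\M_{\rm E}(p,1,\epsilon)$ to $\M_{\rm E}(p,\epsilon)$.

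\subsection{Minkowski prescription}

The Minkowski prescription (MP) has the following steps.
\begin{enumerate}
\item Replace $m^2$ by $m^2-i\epsilon$ in~\eqref{prop}, both in the denominator and in the form factor.
\item With real external momenta, integrate over real Minkowski loop momenta.
\item Let $\epsilon\to0$.
\end{enumerate}
The variant in which only the denominator is shifted is treated in Sec.~\ref{sec-usual}. Already in local theories the second step converges only conditionally in general, because the regions near the light cones have infinite volume. We therefore define
\begin{equation}
\M_{\rm M}(p,\epsilon)=\lim_{\Lambda\to\infty}\int_{\mathbb R^{4L}}\prod_r\frac{-i\,\dd^4\ell_r}{(2\pi)^4}\;\chi(\ell/\Lambda)\prod_eD(k_e^2+1-i\epsilon)\,,
\label{MM}
\end{equation}
where $\chi$ is any Schwartz function with $\chi(0)=1$.

For $F=e^{-z}$ the integrand blows up at large real energy, and there is nothing to decide. The question concerns form factors that decay where MP evaluates them:
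\begin{itemize}
\item[(M)] For some $0<\epsilon_0\leq1$, $F$ decays on each closed horizontal strip contained in $-\epsilon_0<\im z<0$.
\end{itemize}
An example is $F=e^{-z^2}$. The answer involves a stronger property:
\begin{itemize}
\item[(W)] For every $\epsilon>0$, $F$ decays on the half-plane $\im z\leq-\epsilon$.
\end{itemize}
This is the half-plane that $k^2+1-i\epsilon$ visits during a Wick rotation of $k^0$. Condition (W) does not contradict Liouville's theorem, because $F$ can still be unbounded in a channel around the timelike axis that narrows at infinity.

\subsection{(In)equivalence between the prescriptions}

\paragraph{Result 2.} \textit{Let $F$ satisfy} (E) \textit{and} (M).
\begin{itemize}
\item[(a)] \textit{If} (W) \textit{holds, then for every diagram, every real $p$ and every $0<\epsilon\leq1$ the limit~\eqref{MM} exists, is independent of $\chi$, and equals $\M_{\rm E}(p,\epsilon)$.}
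\item[(b)] \textit{If} (W) \textit{fails, there are a one-loop diagram and a nonempty open set of real external momenta with the following properties. The Minkowski integral converges absolutely for small $\epsilon>0$. Both $\M_{\rm M}$ and $\M_{\rm E}$ converge locally uniformly as $\epsilon\to0$. The two limits are different.}
\end{itemize}
Thus (W) is necessary and sufficient for the three prescriptions to agree on all diagrams. Since the integral in (b) converges absolutely, no choice of cutoff can remove the discrepancy.

\subsubsection{Equivalence when (W) holds}

Define the proper-time density
\begin{equation}
\rho(\tau)=\frac1{2\pi}\int_{\im z=-\eta}\dd z\,D(z)\,e^{i\tau z}\,.
\end{equation}
By (W) it is independent of $\eta>0$ and bounded by $C_\eta e^{\eta\tau}$, with $C_\eta\leq C\eta^{-n}$ for $\eta\geq1$. Letting $\eta\to\infty$ shows that $\rho=0$ for $\tau<0$. Taking $\eta=1/\tau$ shows that $|\rho|\leq C\tau^n$ for $0<\tau\leq1$. Fourier inversion gives, for $\im z<0$,
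\begin{equation}
D(z)=\int_0^\infty\dd\tau\,\rho(\tau)\,e^{-i\tau z}\,,\qquad|\rho(\tau)|\leq C'_\eta\,\tau^ne^{\eta\tau}\quad\text{for all }\eta>0\,.
\label{rho}
\end{equation}

Insert~\eqref{rho} into~\eqref{MM} at finite $\Lambda$, where the integrals can be exchanged. Write $\chi(\ell)=\int\dd\xi\,\tilde\chi(\xi)e^{i\xi\cdot\ell}$, so that $\int\dd\xi\,\tilde\chi=1$. The Fourier transform of an imaginary Gaussian gives
\begin{equation}
\int\prod_r\frac{-i\,\dd^4\ell_r}{(2\pi)^4}\,\chi(\ell/\Lambda)\,e^{-i\sum_e\tau_ek_e^2}=\Big(\frac{-1}{16\pi^2}\Big)^L\frac{e^{-iZ_\tau(p)}}{U(\tau)^2}\int\dd\xi\,\tilde\chi(\xi)\,e^{i\Phi(\xi/\Lambda)}\,.
\label{fresnel}
\end{equation}
Here $\Phi$ is a real quadratic polynomial, depending on $\tau$ and $p$, with $\Phi(0)=0$. The last integral is bounded by $\|\tilde\chi\|_1$ and tends to $1$ as $\Lambda\to\infty$.

For any spanning tree $T$ we have $U(\tau)\geq\prod_{e\notin T}\tau_e$. Hence $U^{-2}\prod_e\tau_e^ne^{-\epsilon\tau_e/2}$ is integrable, because $n>1$. By dominated convergence,
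\begin{equation}
\M_{\rm M}(p,\epsilon)=\Big(\frac{-1}{16\pi^2}\Big)^L\int_0^\infty\prod_e\Big[\dd\tau_e\,\rho(\tau_e)\,e^{-i\tau_e(1-i\epsilon)}\Big]\frac{e^{-iZ_\tau(p)}}{U(\tau)^2}\,.
\label{MMpar}
\end{equation}

Now replace $p$ by $p_u$ on the right-hand side. By~\eqref{Zu}, $|e^{-iZ_\tau(p_u)}|\leq1$ on $\overline\Q$, so we obtain a function that is continuous on $\overline\Q$ and holomorphic in $\Q$. For imaginary $u$ it equals the Euclidean integral. Indeed, the steps leading to~\eqref{MMpar} apply unchanged to real Euclidean momenta, and the two Fresnel constants are the same:
\begin{equation}
-i\Big(\frac\pi{i\tau}\Big)^{3/2}\Big(\frac\pi{-i\tau}\Big)^{1/2}=-\frac{\pi^2}{\tau^2}=\Big(\frac\pi{i\tau}\Big)^2\,.
\end{equation}
Uniqueness of the continuation proves part (a).

\subsubsection{Failure when (W) does not hold}\label{sec-fail}

The discrepancy comes from loop momenta near the light cone. Aglietti and Anselmi~\cite{AA} identified the same region as the source of nonlocal divergences in local higher-derivative theories. We consider the one-loop polygon with $N\geq5$ lines,
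\begin{equation}
\M_{\rm M}(P,\epsilon)=-i\int\frac{\dd^4k}{(2\pi)^4}\prod_{j=1}^ND(x_j-i\epsilon)\,,\qquad x_j=(k+P_j)^2+1\,,
\label{polygon}
\end{equation}
whose external momenta are $P_{j+1}-P_j$. We take $P_1,\dots,P_5$ affinely independent.

Put $w(x)=(1+|x|)^{-n-1}$. If $|x_i|$ is the smallest of $|x_1|,\dots,|x_5|$, then $w(x_j)\leq Cw(x_j-x_i)$ for $j\leq5$. Therefore
\begin{equation}
\prod_{j=1}^Nw(x_j)\leq C\sum_{i\leq5}\ \prod_{j\leq5,\,j\neq i}w(x_j-x_i)\,.
\label{abs}
\end{equation}
For each $i$ the four differences $x_j-x_i$ are affine coordinates for $k$. So the integral of~\eqref{abs} converges, locally uniformly in $P$. By (M), the integral~\eqref{polygon} converges absolutely for $0<\epsilon<\epsilon_0$.

Since (W) fails, we can fix $0<c<\epsilon_0/3$ such that $F$ does not decay on $\im z\leq-c$. We write $f(x)=D(x-ic)$ and proceed in three steps.

\paragraph{The limit $\epsilon\to0$.} Let $k^\pm=k^0\pm k^3$, so that $k^2=-k^+k^-+k_\perp^2$ and $\dd^4k=\frac12\dd k^+\dd k^-\dd^2k_\perp$. Let $r^2=(k^+)^2+(k^-)^2$. We restrict to $0<\epsilon\leq c$ and
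\begin{equation}
(P_j^+)^2+(P_j^-)^2<1/16\,.
\label{small}
\end{equation}
Deform the contour to
\begin{equation}
k^\pm_\theta=k^\pm+\frac{i\theta c\,k^\mp}{1+r^2}\,,\qquad0\leq\theta\leq1\,.
\end{equation}
The Jacobian is $J_\theta=1+O\big((1+r^2)^{-1}\big)$, and the argument of the $j$-th propagator becomes
\begin{equation}
z_j=x_j-i\epsilon-i\theta c\,\frac{r^2+P_j^+k^++P_j^-k^-}{1+r^2}+\frac{\theta^2c^2k^+k^-}{(1+r^2)^2}\,.
\label{zj}
\end{equation}
There are two regions.
\begin{itemize}
\item For $r\geq1/2$ the first fraction lies in $[1/10,3/2]$. Hence $-3c\leq\im z_j\leq-\epsilon-\theta c/10$, and (M) applies.
\item For $r\leq1/2$ we have $\re z_j\geq1-\frac9{32}-\frac18>\frac12$ and $|\im z_j|\leq3c$, and (E) applies.
\end{itemize}
So no pole is met. Since $z_j-x_j$ is bounded, $|D(z_j)|\leq Cw(x_j)$ for all $\theta$. At $\theta=1$ the constant is independent of $\epsilon$.

By holomorphy, $\partial_\theta[J_\theta\prod_jD(z_j)]$ is the divergence of the vector field $\prod_jD(z_j)\,{\rm adj}(\partial k_\theta/\partial k)\,\partial_\theta k_\theta$. This field is integrable by~\eqref{abs}, so the integral does not depend on $\theta$. At $\theta=1$ we may let $\epsilon\to0$ under the integral sign. Thus $\M_{\rm M}(P,\epsilon)$ converges locally uniformly to a continuous function $\M_{\rm M}(P,0)$.

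We shall compare this limit with the undeformed integral at $\epsilon=c$. For $\theta=1$, $\epsilon=0$ and $r\geq1/2$, Eq.~\eqref{zj} gives $z_j=x_j-ic+O(1/r)$. Both $z_j$ and $x_j-ic$ lie in the strip $-3c/2\leq\im z\leq-c/10$, where $|D'(z)|\leq Cw(\re z)$ by (M) and Cauchy's estimate. Together with the bound on $D$ for $r\leq1/2$, this gives
\begin{equation}
|\M_{\rm M}(P,0)-\M_{\rm M}(P,c)|\leq C\int\frac{\dd^4k}{1+r}\,w(x_1)w(x_2)w(x_3)\,,
\label{compare}
\end{equation}
with $C$ uniform on the set~\eqref{small}.

For the Euclidean amplitude, Eq.~\eqref{small} implies $Z_\alpha=\sum_{i<j}\alpha_i\alpha_j(P_i-P_j)^2\geq-1/16$. Case (iii) of Sec.~\ref{sec-EP} applies. Hence $\M_{\rm E}(P,\epsilon)$ is jointly continuous down to $\epsilon=0$ on the whole set~\eqref{small}, \textit{including} affinely dependent $P$.

\paragraph{A logarithmic singularity.} Choose transverse vectors $b_j\in\mathbb R^2$ such that the points $b_1,b_2,b_3$ are not collinear. Set
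\begin{equation}
P_{j\perp}=b_j\,,\qquad P_4^+=P_5^-=\lambda\,,\qquad0<\lambda<1/4\,,
\end{equation}
with all other light-cone components equal to zero. Then $P_1,\dots,P_5$ are affinely independent. Let $y=-k^+k^-$ and $X_j=y+(k_\perp+b_j)^2+1$. We have $\dd k^+\dd k^-=\dd y\,\dd k^+/|k^+|$ and
\begin{equation}
x_4=X_4+\lambda y/k^+\,,\qquad x_5=X_5-\lambda k^+\,,\qquad x_j=X_j\quad(j\neq4,5)\,.
\end{equation}

All the errors below are controlled by
\begin{equation}
\int\dd y\,\dd^2k_\perp\,\big(1+\big|\log|y|\big|\big)\,w(X_1)w(X_2)w(X_3)<\infty\,.
\label{G}
\end{equation}
For $|y|\geq1$ this holds because $X_1,X_2,X_3$ are coordinates with constant Jacobian, and $y$ is a quadratic polynomial in them. For $|y|\leq1$ it holds because $w(X_j)\leq C(1+k_\perp^2)^{-n-1}$. Since $r\geq\max(|k^+|,|y/k^+|)$, we have
\begin{equation}
\int\frac{\dd k^+}{|k^+|(1+r)}\leq4+2\big|\log|y|\big|\,.
\end{equation}
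So the right-hand side of~\eqref{compare} is finite and independent of $\lambda$.

With $\sigma=\lambda k^+$ and $\sigma'=\lambda^2y/\sigma$ we can write
\begin{equation}
\M_{\rm M}(P,c)=\frac{-i}{2(2\pi)^4}\int\dd y\,\dd^2k_\perp\prod_{j\neq4,5}f(X_j)\int_{-\infty}^\infty\frac{\dd\sigma}{|\sigma|}\,f(X_4+\sigma')\,f(X_5-\sigma)\,.
\end{equation}
Note that $|\dd\sigma/\sigma|=|\dd\sigma'/\sigma'|$. Each of the regions $|\sigma|\geq1$ and $|\sigma'|\geq1$ therefore contributes at most $\|f\|_1\|f\|_\infty$ to the inner integral. What remains is the region $\lambda^2|y|<|\sigma|<1$, which may be empty. Its measure differs from $4\log(1/\lambda)$ by at most $2|\log|y||$. In it we can replace the integrand by $f(X_4)f(X_5)$, with an error $C(|\sigma|+|\sigma'|)$ whose integral is bounded. The inner integral is thus
\begin{equation}
4\log(1/\lambda)\,f(X_4)f(X_5)+O\big(1+\big|\log|y|\big|\big)\,,
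\end{equation}
uniformly in $\lambda$, $y$ and $k_\perp$. Using~\eqref{compare} and~\eqref{G} we arrive at
\begin{equation}
\M_{\rm M}(P,0)=-\frac i{8\pi^4}\,S(b)\log\frac1\lambda+O(1)\,,\qquad S(b)=\int\dd y\,\dd^2k_\perp\prod_{j=1}^Nf(X_j)\,.
\label{log}
\end{equation}
On the other hand, $\M_{\rm E}(P,0)$ stays bounded as $\lambda\to0$. If $S(b)\neq0$, the two amplitudes differ at small $\lambda>0$. By continuity they then differ on an open set of momenta.

\paragraph{The coefficient cannot always vanish.} Suppose that $S(b)=0$ for all $N\geq5$ and all such $b$. We place the $b_j$ close to a large circle, where their radial displacements act as independent mass shifts. Take unit vectors $\nu_j\in\mathbb R^2$ with $\nu_1,\nu_2,\nu_3$ distinct, real numbers $a_j$ with $a_1=a_2=a_3=0$, and $b_j=(R^2+a_j)^{1/2}\nu_j$. In the variables $y'=y+k_\perp^2+R^2+1$ and $\kappa=2Rk_\perp$,
\begin{equation}
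X_j=y'+(1+a_j/R^2)^{1/2}\,\kappa\cdot\nu_j+a_j\,.
\end{equation}
The product of the first three factors in $S$ is integrable and independent of $R$, and the other factors are bounded. Hence
\begin{equation}
0=\lim_{R\to\infty}4R^2S(b)=\int\dd y'\,\dd^2\kappa\prod_{j=1}^Nf(y'+\kappa\cdot\nu_j+a_j)\,.
\label{radon}
\end{equation}

Let the real numbers $\tau_j$ satisfy $\sum_j\tau_j=0$ and $\sum_j\tau_j\nu_j=0$. Multiply~\eqref{radon} by $e^{i\sum_j\tau_ja_j}$ and integrate over $a_4,\dots,a_N$. The $N$ arguments $Y_j=y'+\kappa\cdot\nu_j+a_j$ are linear coordinates for the $N$ integration variables, and $\sum_j\tau_ja_j=\sum_j\tau_jY_j$. The integral factorizes, and we find
\begin{equation}
\prod_{j=1}^N\hat f(\tau_j)=0\,,\qquad\hat f(\tau)=\int\dd x\,f(x)\,e^{i\tau x}\,.
\label{prodzero}
\end{equation}

Assume that $\hat f(\tau_+)\neq0$ and $\hat f(\tau_-)\neq0$ for some $\tau_-<0<\tau_+$. Since $\hat f$ is continuous, we can arrange that $n_+\tau_++n_-\tau_-=0$ with positive integers $n_\pm$. To each of three distinct directions $\nu$ assign $n_+$ lines with $\tau_j=\tau_+$ and $n_-$ lines with $\tau_j=\tau_-$. Both constraints hold, with $N=3(n_++n_-)$, and~\eqref{prodzero} is violated. So $\hat f$ vanishes on one of the two half-lines.

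By (M), $\hat f$ decays exponentially. The inversion formula then shows that $D$ is holomorphic and bounded on one side of the line $\im z=-c$. This cannot be the upper side, which contains the pole at $z=0$. So $D$ is bounded on $\im z\leq-c$. The function $(iz)^{n+1}D(z)$ is polynomially bounded in this half-plane and bounded on its edge. By the Phragm\'en--Lindel\"of theorem~\cite{Titchmarsh} it is bounded, so $F$ decays on $\im z\leq-c$. This contradicts the choice of $c$, and part (b) is proved.

\paragraph{Remark 2.} Since $S$ is continuous, the $b_j$ can be taken distinct. For small $\lambda$ the momentum entering each vertex is then spacelike, so it is a difference of two on-shell momenta. With a quartic potential the discrepancy therefore occurs in a diagram for physical $N\to N$ scattering.

\subsubsection{The usual form factors}\label{sec-usual}

Since $|F(\bar z)|=|F(z)|$, condition (W) bounds $F$ outside every strip $|\im z|<\epsilon$. By Liouville's theorem it is incompatible with decay on a full strip around the real axis. Result~2(b) therefore applies to every $F$ that decays on such a strip.

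For these $F$ it makes no difference whether the form factor is shifted. If $D(x_j-i\epsilon)$ is replaced by $F(x_j)/(x_j-i\epsilon)$, the first step of Sec.~\ref{sec-fail} goes through with $F(z_j+i\epsilon)/z_j$ and gives the same $\M_{\rm M}(P,0)$. Thus the version of MP used in~\cite{BM2,Buoninfante} fails for \textit{every} form factor that decays on a strip around the real axis.

Condition (W) also fails whenever $F=e^{-\gamma}$ with
\begin{equation}
|\gamma(z)|\leq\exp\big(Ce^{\beta|z|}\big)\qquad\text{for some }C,\beta>0\,.
\label{growth}
\end{equation}
To see this, assume (W). Then $\re\gamma$ is bounded below on $|\im z|\geq\epsilon$. The Herglotz representation of functions with positive real part gives $|\gamma|\leq C(1+|z|^2)$ on $|\im z|\geq2\epsilon$. Choose $\epsilon<\min(1/2,\pi/4\beta)$. The Phragm\'en--Lindel\"of theorem for the strip $|\im z|\leq2\epsilon$, applied to $\gamma(z)/(z-i)^2$, extends the bound to the whole plane. So $\gamma$ is a polynomial. The same theorem now shows that $F$ is bounded in the strip. Hence $F$ is constant, which contradicts its decay.

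The bound~\eqref{growth} covers every $\gamma$ of finite order, including the polynomial choices and those of Kuz'min and Tomboulis~\cite{Kuzmin,Tomboulis}.

\subsection{An explicit example}

\subsubsection{A ghost-free form factor satisfying (W)}

The exponents of~\cite{Kuzmin,Tomboulis} are built from integrals of $1-e^{-tz}$ with a sharp cutoff in $t$. We replace the cutoff by an analytic weight, of the kind used by Lindel\"of~\cite{Lindelof} to construct entire functions that are large in one direction only:
\begin{equation}
h(t)=\big[\log(e+t)\big]^{-t}\,.
\end{equation}
For $\re t\geq0$ this function is holomorphic, and $|\arg\log(e+t)|\leq\pi/(2\log|e+t|)$. Therefore
\begin{equation}
\log|h(t)|\leq-\re t\,\log\log|e+t|+\frac{\pi\,|\im t|}{2\log|e+t|}\,.
\end{equation}
It follows that, for all $R,\eta>0$,
\begin{equation}
|h(t)|\leq C_{R,\eta}\,e^{-R\,\re t+\eta|\im t|}\qquad(\re t\geq0)\,.
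\label{h}
\end{equation}
Our form factor is
\begin{equation}
F_*=e^{-\gamma_*}\,,\qquad\gamma_*(z)=\int_0^\infty\frac{\dd t}{t^{5/4}}\,\frac{1-e^{-tz}}{[\log(e+t)]^t}\,.
\label{example}
\end{equation}
A nonlocality scale can be inserted through $z\to z/M_s^2$. By~\eqref{h}, $\gamma_*$ is entire. It is real on the real axis and vanishes at $z=0$. So $F_*$ has no zeros, and the propagator has only the physical pole, with unit residue.

For $\re z\geq0$ we use $\int_0^\infty\dd t\,t^{-5/4}(1-e^{-tz})=4\Gamma(3/4)z^{1/4}$ to write
\begin{equation}
\gamma_*(z)=4\Gamma(3/4)\,z^{1/4}+H(z)-H(0)\,,\qquad H(z)=\int_0^\infty\frac{\dd t}{t^{5/4}}\,\big(1-h(t)\big)\,e^{-tz}\,.
\label{split}
\end{equation}
Since $1-h(t)=O(t^2)$ at small $t$, $H$ is bounded on $\re z\geq0$. For $\re z>0$ and $\im z<0$, Eq.~\eqref{h} allows us to rotate the contour to $t=i\tau$. The rotated integral is holomorphic for all $\im z<0$, and it is bounded on $\im z\leq-\epsilon$, as one sees by taking $\eta=\epsilon/2$. Thus the first equation in~\eqref{split} extends to the lower half-plane. Since $\re z^{1/4}\geq|z|^{1/4}/\sqrt2$, we conclude that
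\begin{equation}
|F_*(z)|\leq C_\epsilon\,e^{-|z|^{1/4}}\qquad\text{if }\ \re z\geq0\ \text{ or }\ |\im z|\geq\epsilon\,.
\label{Fstar}
\end{equation}
This gives (W). It also gives (E), because the part of $\Pi_R$ with $\re z\leq0$ is compact. Results~1 and~2 now imply the following.

\paragraph{Result 3.} \textit{The theory~\eqref{lag} with $\gamma=\gamma_*$ is nonlocal, ghost-free and ultraviolet finite. Its Minkowski, Euclidean and Schwinger amplitudes coincide for every diagram.}

\subsubsection{Approximating any form factor}

Let $F$ be any form factor satisfying (E), for instance the string-inspired $e^{-z/M_s^2}$. We do not assume (M). For $0<\delta\leq1$ define
\begin{equation}
F_\delta(z)=F\big(\psi_\delta(z)\big)\,F_*(\delta z)\,,\qquad\psi_\delta(z)=\frac{\psi(\delta z)}\delta\,,\qquad\psi(z)=\frac{\int_0^\infty\dd t\,h(t)(1-e^{-tz})}{\int_0^\infty\dd t\,h(t)\,t}\,.
\label{Fdelta}
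\end{equation}
The function $\psi$ is entire, with $\psi(0)=0$ and $\psi'(0)=1$. So $F_\delta$ is entire and real on the real axis, $F_\delta(0)=1$, and $F_\delta\to F$ locally uniformly as $\delta\to0$. If $F$ has no zeros, neither has $F_\delta$. The rotation $t=i\tau$ shows that $\psi$ is bounded on each half-plane $\im z\leq-\epsilon$. By~\eqref{Fstar}, $F_\delta$ satisfies (W).

We claim that $F_\delta$ satisfies (E) uniformly in $\delta$. It is enough to consider $z=x+iy\in\Pi_R$ with $x\geq1$, since the rest of $\Pi_R$ is bounded. Then $y^2\leq2Rx$. As $h>0$ on the positive axis, Eq.~\eqref{Fdelta} gives
\begin{equation}
\re\psi_\delta(z)\geq\psi_\delta(x)\,,\qquad|\im\psi_\delta(z)|\leq|y|\,\psi'(\delta x)\,.
\end{equation}
On $[0,\infty)$ the function $\psi$ is increasing and concave. Hence $\psi'\leq1$, $x\psi'(\delta x)\leq\psi_\delta(x)$ and $\psi_\delta(x)\geq\psi(1)\min(x,1/\delta)$. It follows that $(\im\psi_\delta)^2\leq2R\,\re\psi_\delta$, so that $\psi_\delta(z)\in\Pi_{2R}$. Using (E) for $F$ and~\eqref{Fstar}, we obtain
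\begin{equation}
|F_\delta(z)|\leq C\min(x,1/\delta)^{-n}(1+\delta x)^{-n}\leq Cx^{-n}\,.
\end{equation}
This proves the claim, because $|z|\leq Cx$.

One majorant $g_R$ therefore serves for all $\delta\in[0,1]$, where $F_0=F$. Result~2(a) and App.~\ref{app} give our last statement.

\paragraph{Result 4.} \textit{Let $F$ satisfy} (E). \textit{For every diagram, the Minkowski integral~\eqref{MM} computed with $F_\delta$ converges, as a distribution in $p$, to the physical Euclidean amplitude of $F$ when $(\delta,\epsilon)\to(0,0)$. The order of the limits is irrelevant.}

\section{Discussion \& conclusions}\label{sec-disc}

We have compared the three prescriptions of Ref.~\cite{Buoninfante} for arbitrary diagrams. Euclidean and Schwinger agree whenever the convergence condition~\eqref{H} holds. Minkowski joins them precisely under condition (W).

\paragraph{Higher loops.} The proof of Result~1 never evaluates a loop integral. What replaces the Gaussian integration of~\cite{Sen} is the bound~\eqref{current}. However far the Schwinger parameters move along their contour, the stationary point stays within a fixed distance of the Euclidean momenta. The behavior of the vertices in other directions is therefore never probed.

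\paragraph{Minkowski vs Euclidean.} Nonlocality and the absence of ghosts do not by themselves force a theory to be defined in Euclidean space. Once the Feynman shift acts on the whole propagator, the infinitely many conditions anticipated in~\cite{KT} reduce to one. The propagator must contain positive proper times only, as in~\eqref{rho}, and Eq.~\eqref{example} is a solution. By Result~4, such solutions approximate any finite set of smeared diagrams of any other model as closely as one wishes.

There is a price. A form factor satisfying (W) cannot be polynomially bounded in any strip around the timelike axis, and in our example $-\gamma_*(x)$ grows faster than any exponential as $x\to-\infty$. Perturbation theory is then useful only for timelike momenta that are not large compared with $M_s$. The model $F=e^{-z/M_s^2}$ has the same limitation in milder form. If one demands decay on a strip around the whole real axis, Sec.~\ref{sec-usual} turns the negative conclusion of~\cite{BM2,KT,Buoninfante} into a theorem.

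\paragraph{Outlook.} Our statements hold diagram by diagram, and we have not examined whether the discrepancy~\eqref{log} can cancel in a sum of diagrams. Positive masses are needed for the limit $\epsilon\to0$, so massless fields require a separate infrared analysis. Finally, Results~2--4 concern the factorized vertices of~\eqref{lag}. In nonlocal gauge theories and gravity the vertices also contain $1/F$, and the analog of (W) remains to be found.

\appendix

\section{The physical limit}\label{app}

We adapt the scaling argument used by Hepp~\cite{Hepp} for local theories. In~\eqref{ME} put
\begin{equation}
s=\frac W{\Delta-i\epsilon}=1+\frac{Z_\alpha(p_u)}{\Delta-i\epsilon}\,,\qquad\vartheta=\frac12\sum p^\mu\frac\partial{\partial p^\mu}\,,
\end{equation}
where the sum runs over all components of the independent real external momenta. Both $W$ and $\Delta-i\epsilon$ lie in the closed lower half-plane. We define $\log s=\log W-\log(\Delta-i\epsilon)$, with both arguments in $[-\pi,0]$. Then $s$ and $s\log s$ are continuous for all $u\in\overline\Q$ and $0\leq\epsilon\leq1$, also where $W=0$. For bounded $p$ and $u$ they are bounded uniformly in $\alpha$ and $q$.

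Since $Z_\alpha$ is quadratic in $p$, we have $\vartheta s=s-1$. In cases (i) and (ii) of Sec.~\ref{sec-EP} the function $\log s$ is smooth in $p$, and direct differentiation gives
\begin{equation}
\vartheta(\vartheta-1)(s\log s)=s-2+s^{-1}\,,\qquad(1+\vartheta/j)\,s^{-j}=s^{-j-1}\,.
\end{equation}
Consequently
\begin{equation}
\frac1{W^I}=\frac1{(\Delta-i\epsilon)^I}\prod_{j=1}^{I-1}\Big(1+\frac\vartheta j\Big)\Big[\vartheta(\vartheta-1)(s\log s)+2-s\Big]\,.
\end{equation}

Integrate~\eqref{ME} against a smooth function $\varphi(p)$ of compact support, and move all the operators $\vartheta$ onto $\varphi\,\N_\epsilon$ by parts. By~\eqref{current}, $\ell_*$ is linear in $p$ with bounded coefficients. Cauchy's estimate then bounds the resulting derivatives of $\N_\epsilon(q+\ell_*,p_u)$ by $Cg_R(q)$, for a larger $R$. Cauchy's formula shows that they are continuous in $(u,\epsilon)$.

The new integrand is thus continuous on $\overline\Q\times[0,1]$ and locally bounded by $Cg_R(q)\Delta^{-I}$. This majorant is integrable by~\eqref{H} and~\eqref{feyn}. By dominated convergence, $\int\dd p\,\varphi(p)\,\M_{\rm E}(p,u,\epsilon)$ extends continuously to $\overline\Q\times[0,1]$, and its value at $\epsilon=0$ involves only $\N_0$. In particular, taking $\epsilon\to0$ at $u=1$ gives the same distribution as taking $u\to1$ at $\epsilon=0$, which is the order used in~\cite{PiusSen,Sen}.

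If the numerator depends continuously on a further parameter $\delta\in[0,1]$, with a common majorant $g_R$, the same argument gives joint continuity in $(u,\epsilon,\delta)$. This completes the proofs of Results~1 and~4.

\begin{thebibliography}{99}
\bibitem{PiusSen} R.~Pius and A.~Sen, ``Cutkosky rules for superstring field theory,'' JHEP {\bf 10} (2016) 024, arXiv:1604.01783.
\bibitem{Efimov} G.~V.~Efimov, ``Non-local quantum theory of the scalar field,'' Commun. Math. Phys. {\bf 5} (1967) 42.
\bibitem{Krasnikov} N.~V.~Krasnikov, ``Nonlocal gauge theories,'' Theor. Math. Phys. {\bf 73} (1987) 1184.
\bibitem{Kuzmin} Yu.~V.~Kuz'min, ``The convergent nonlocal gravitation,'' Sov. J. Nucl. Phys. {\bf 50} (1989) 1011.
\bibitem{Tomboulis} E.~T.~Tomboulis, ``Superrenormalizable gauge and gravitational theories,'' arXiv:hep-th/9702146.
\bibitem{BM1} F.~Briscese and L.~Modesto, ``Cutkosky rules and perturbative unitarity in Euclidean nonlocal quantum field theories,'' Phys. Rev. D {\bf 99} (2019) 104043, arXiv:1803.08827.
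\bibitem{ChinTomboulis} P.~Chin and E.~T.~Tomboulis, ``Nonlocal vertices and analyticity: Landau equations and general Cutkosky rule,'' JHEP {\bf 06} (2018) 014, arXiv:1803.08899.
\bibitem{Berera} A.~Berera, ``Unitary string amplitudes,'' Nucl. Phys. B {\bf 411} (1994) 157.
\bibitem{Witten} E.~Witten, ``The Feynman $i\epsilon$ in string theory,'' arXiv:1307.5124.
\bibitem{Sen} A.~Sen, ``Equivalence of two contour prescriptions in superstring perturbation theory,'' arXiv:1610.00443.
\bibitem{Buoninfante} L.~Buoninfante, ``On the contour prescriptions in string-inspired nonlocal field theories,'' arXiv:2205.15348.
\bibitem{Bakr} M.~Bakr, ``Minimum virtual proper time and finite mass--charge matching in QED,'' arXiv:2606.22666.
\bibitem{BM2} F.~Briscese and L.~Modesto, ``Non-unitarity of Minkowskian non-local quantum field theories,'' arXiv:2103.00353.
\bibitem{KT} A.~S.~Koshelev and A.~Tokareva, ``Unitarity of Minkowski non-local theories made explicit,'' arXiv:2103.01945.
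\bibitem{AE} V.~A.~Alebastrov and G.~V.~Efimov, ``A proof of the unitarity of $S$-matrix in a nonlocal quantum field theory,'' Commun. Math. Phys. {\bf 31} (1973) 1.
\bibitem{Nakanishi} N.~Nakanishi, \textit{Graph Theory and Feynman Integrals}, Gordon and Breach (1971).
\bibitem{BV} E.~Y.~Bobrovnikova and S.~A.~Vavasis, ``A norm bound for projections with complex weights,'' Linear Algebra Appl. {\bf 307} (2000) 69.
\bibitem{AA} U.~G.~Aglietti and D.~Anselmi, ``Inconsistency of Minkowski higher-derivative theories,'' arXiv:1612.06510.
\bibitem{Titchmarsh} E.~C.~Titchmarsh, \textit{The Theory of Functions}, 2nd ed., Oxford University Press (1939), Ch.~V.
\bibitem{Lindelof} E.~Lindel\"of, \textit{Le calcul des r\'esidus et ses applications \`a la th\'eorie des fonctions}, Gauthier-Villars (1905).
\bibitem{Hepp} K.~Hepp, ``Proof of the Bogoliubov--Parasiuk theorem on renormalization,'' Commun. Math. Phys. {\bf 2} (1966) 301.
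\end{thebibliography}

\end{document}
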